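\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem*{dfn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[The Peierls--Nabarro problem in a strip]{Finite-gap potentials and the Peierls--Nabarro problem in a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every solution of subexponential growth of the
Peierls--Nabarro (boundary sine-Gordon) problem in a strip is
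finite-gap of genus at most two, and that genus two occurs. When one
side of the strip is free or clamped, all solutions are listed in
elliptic and elementary functions. This extends Toland's
classification from the half-plane to finite thickness. The transverse
wall is shown to be the only non-constant solution of finite energy.
\end{abstract}
\maketitle

\section*{Introduction}

Let $S=\{z=x+\ii y:\ 0\leqslant y\leqslant h\}$ be a strip with lower
side $L_0$ and upper side $L_1$. The Peierls--Nabarro problem in $S$ is
\begin{equation}\label{PN}
\Delta u=0,\qquad u_y=\kappa_j\sin(u-\alpha_j)\quad\text{on }L_j,
\quad j=0,1,
\end{equation}
where $\kappa_j\geqslant0$ and $\alpha_j\in\R$. We also consider the
\emph{clamped} problem
\begin{equation}\label{PD}
\Delta u=0,\qquad u=u_0\ \text{ on }L_0,\qquad
u_y=\kappa\sin u\ \text{ on }L_1,
\end{equation}
with constants $u_0\in\R$ and $\kappa>0$. Throughout, a \emph{solution}
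is a real function $u\in C^1(S)$ such that $u=O(e^{\varepsilon|x|})$
for every $\varepsilon>0$. In particular, all bounded solutions are
included.

The boundary condition goes back to the theory of crystal dislocations
\cite{Pei,Nab}. The problems \eqref{PN} with $\kappa_0=0$ and
\eqref{PD} describe screw dislocations in the middle plane of a plate
with free and with clamped faces, respectively. With two nonlinear
sides, \eqref{PN} describes the magnetization of a thin ferromagnetic
strip \cite{KoS,TC,MMNS}.

In the half-plane all bounded solutions were found by Toland \cite{Tol}.
They are the constants, the Peierls layer, and an explicit periodic
family. His proof passes to the Benjamin--Ono equation and uses the
uniqueness theorem of Amick and Toland \cite{AT}. Layers for general
nonlinearities were studied by Cabr\'e and Sol\`a-Morales \cite{CS}.
In the strip, Tchernyshyov and Chern \cite{TC} wrote down an exact
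layer, the transverse wall. Morini, Muratov, Novaga and Slastikov
\cite{MMNS} proved existence, uniqueness, monotonicity and symmetry of
the wall of least energy. As far as we know, the classification problem
in the strip has remained open, even for periodic solutions with one
free side.

Here we treat it without any assumption of periodicity, monotonicity,
symmetry or smallness. Let $F$ be holomorphic with $\re F=u$. We prove
that
\begin{equation}\label{q}
q=-\tfrac14F'^2-\tfrac{\ii}{2}F''
\end{equation}
is a finite-gap potential of genus at most two (Theorem~\ref{main}).
As a result, $r=u_x-\ii u_y$ always satisfies the ordinary differential
equation
\begin{equation}\label{ode}
r''''+\tfrac52\,(r^2r''+rr'^2)+\tfrac38r^5
+4c_1\left(r''+\tfrac12r^3\right)+16c_2r=c_3
\end{equation}
with constants $c_1,c_2\in\R$, $c_3\in\C$. The bound on the genus is
attained (Theorem~\ref{sharp}). If one side is free or clamped, the
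genus is at most one, and we obtain complete lists of solutions
(Theorems~\ref{free} and~\ref{clamped}). Theorem~\ref{wall} shows that
the transverse wall is unique among all solutions of finite energy.

The proof constructs a product of two solutions of the Schr\"odinger
equation which is entire in the spectral parameter. We locate all but
at most two of its zeros. After division by them the product is a
polynomial of degree at most two.

Section~1 states the known results that we use. Related work on
integrable boundary conditions is discussed at the end, and the
Appendix lists the simplest spectral curves.

\section{Products of solutions and finite-gap potentials}

Let $q$ be holomorphic in a simply connected domain, and consider
\begin{gather}
\psi''=(q+\lambda)\psi, \label{schr}\\
\Psi'''=4(q+\lambda)\Psi'+2q'\Psi. \label{sym}
\end{gather}
The use of a polynomial solution of \eqref{sym} to recover the spectral
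curve and the solutions of \eqref{schr} is the classical method of
Hermite; we use it in the form given in \cite{GH,Smi}.

\begin{prop}[\cite{WW,GH,Smi}]\label{prod}
The solutions of \eqref{sym} are the quadratic forms in a basis of
solutions of \eqref{schr}. Each non-zero one is a product
$\psi_1\psi_2$ of solutions of \eqref{schr}, which are unique up to
order and constant factors. The quantity
\begin{equation}\label{Q}
Q=\tfrac14\Psi'^2-\tfrac12\Psi\Psi''+(q+\lambda)\Psi^2
\end{equation}
equals $\frac14(\psi_1\psi_2'-\psi_1'\psi_2)^2$ and is independent of $z$.

If a solution of \eqref{sym} is a polynomial in $\lambda$, then its
leading coefficient is constant. For
$\Psi=\lambda^g+\gamma_1\lambda^{g-1}+\dots+\gamma_g$ one has
\begin{equation}\label{gam}
\gamma_1=-\tfrac12q+c_1,\qquad
\gamma_2=-\tfrac18(q''-3q^2)-\tfrac12c_1q+c_2
\end{equation}
with constants $c_i$, where $\gamma_i=0$ for $i>g$. The polynomial
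$Q(\lambda)$ is monic of degree $2g+1$. Its next coefficient is $2c_1$,
and for $g=2$ the following one is $c_1^2+2c_2$. If $g\leqslant1$, then
\begin{equation}\label{kdv}
q'''=6qq'-4c_1q'.
\end{equation}
\end{prop}

The potential $q$ is \emph{finite-gap} if such a monic polynomial
exists, and the least possible $g$ is its \emph{genus}. Multiplying
$\Psi$ by $\lambda$, we can always raise $g$ by one.

\begin{prop}[{\cite[Ch.~IIIa, \S\S1--3]{Mum}}]\label{mum}
Let $Q$ be monic of degree $2g+1$ with simple roots. The triples of
polynomials $(U,V,W)$ with $U$, $W$ monic of degrees $g$, $g+1$, with
$\deg V<g$ and with $V^2+UW=Q$ form an affine variety. It is isomorphic
to the complement of the theta divisor in the Jacobian of the curve
$\nu^2=Q(\lambda)$. If $\Psi$ is as above and satisfies \eqref{Q}, then
\[
z\longmapsto(U,V,W)=\left(\Psi,\ \tfrac12\Psi',\
(q+\lambda)\Psi-\tfrac12\Psi''\right)
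\]
is a linear motion on the Jacobian.
\end{prop}

\begin{prop}[\cite{WW,GH}]\label{lame}
Up to a real translation, a non-constant solution of \eqref{kdv} which
is real and bounded on $\R$ has one of the following forms.
\begin{enumerate}
\item $q=p^2-2\mu^2\sech^2\mu z$, where $\mu>0$ and $p^2\in\R$. The
function $e^{pz}(p-\mu\tanh\mu z)$ solves $\psi''=q\psi$. The product
of these solutions for $p$ and $-p$ is proportional to $\gamma_1$.
\item $q=2\wp(z+\omega')+\wp(a)$, where the half-periods satisfy
$\omega>0$, $\omega'\in\ii\R_{>0}$, and $\wp(a)\in\R$. Put
\[
\Lambda(z)=\frac{\sigma(a-z)}{\sigma(a)\sigma(z)}\,e^{\zeta(a)z}
=\frac1z+O(z).
\]
The function $\Lambda(z+\omega')$ solves $\psi''=q\psi$. The product of
these solutions for $a$ and $-a$ is proportional to $\gamma_1$. This
solution is a multiple of a function positive on $\R$ if and only if
$a$ is real modulo the periods.
\end{enumerate}
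\end{prop}

\section{The Schr\"odinger equation attached to a solution}

Let $u$ be a solution of \eqref{PN} or \eqref{PD}. In the second case
we write $\kappa_1=\kappa$, $\alpha_1=0$ and call $L_0$ the clamped side.

\begin{lem}\label{bounded}
The function $u$ is smooth on $S$, and each of its derivatives of
positive order is bounded.
\end{lem}

\begin{proof}
The reflection $u(x,-y)=2u_0-u(x,y)$ turns \eqref{PD} into a problem of
the form \eqref{PN}, so we consider the latter. Let $M(x)$ be the
$L^2$ distance from $u$ to the constants on $[x-2,x+2]\times[0,h]$.
The Neumann data are bounded. Hence the local estimate for the Neumann
problem bounds the $C^{1/2}$ seminorm of $u$ on a shorter rectangle by
$C(1+M(x))$. The Neumann data then obey the same bound in $C^{1/2}$,
and so does $\nabla u$ by the Schauder estimate. Iteration gives
smoothness, and bounds all higher derivatives in terms of $M(x)$.

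In particular, $u_y$ grows subexponentially. It is bounded on $L_0$
and $L_1$, so it is bounded on $S$ by the Phragm\'en--Lindel\"of
principle. Differentiation shows that
\[
\frac12\int_0^h(u_x^2-u_y^2)\,dy
-\kappa_1\cos(u(x,h)-\alpha_1)+\kappa_0\cos(u(x,0)-\alpha_0)
\]
is constant. Thus $\int_0^h|\nabla u|^2dy$ is bounded, and $M$ is
bounded by the Poincar\'e inequality.
\end{proof}

Put
\[
\psi_0=e^{-\ii F/2},\qquad m_0=\psi_0'/\psi_0=-\tfrac{\ii}2(u_x-\ii u_y).
\]
Then $q=m_0'+m_0^2$, so $\psi_0$ is a solution of \eqref{schr} with
$\lambda=0$ and has no zeros. The potential $q$ and each of its
derivatives are bounded on $S$.

On a side $L_j$ which is not clamped, set
\[
w_j=\tfrac12\bigl(u_x+\kappa_j\cos(u-\alpha_j)\bigr),\qquad
b_j=\tfrac{\ii}2\kappa_je^{\ii(u-\alpha_j)},\qquad
R_j^2=\lambda+\tfrac14\kappa_j^2 .
\]
The real function $w_j$ is the combination which leads to the
Benjamin--Ono equation in \cite{Tol}. The boundary condition says that
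$m_0=-\ii w_j+b_j$. Since $b_j'=\ii u_xb_j$ and
$\ii(u_x-2w_j)+b_j=\bar b_j$, we get
\begin{equation}\label{wad}
q+\lambda=-\ii w_j'-w_j^2+R_j^2\qquad\text{on }L_j.
\end{equation}
Potentials of this form are known from the work of Wadati \cite{Wad}.

Let $\psi$ and $\varphi$ solve \eqref{schr} with the parameters
$\lambda$ and $\bar\lambda$, respectively. Define
\begin{equation}\label{H}
H_j(\psi,\varphi)=(\psi'+\ii w_j\psi)\,
\overline{(\varphi'+\ii w_j\varphi)}-R_j^2\,\psi\bar\varphi
\qquad\text{on }L_j.
\end{equation}
On a clamped side $m_0$ and $q$ are real, and we put instead
$H_0(\psi,\varphi)=\ii(\psi'\bar\varphi-\psi\bar\varphi')$.

\begin{lem}
$H_j(\psi,\varphi)$ is constant along $L_j$.
\end{lem}

\begin{proof}
On a clamped side it is a multiple of a Wronskian. Otherwise put
$\chi=\psi'+\ii w_j\psi$. By \eqref{wad},
\[
\psi'=\chi-\ii w_j\psi,\qquad \chi'=R_j^2\psi+\ii w_j\chi .
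\]
These equations and their analogues for $\varphi$ show that the
derivative of \eqref{H} is zero.
\end{proof}

\begin{dfn}
A real number $\lambda$ is \emph{regular} if the equation
$m'+m^2=q+\lambda$ has two bounded solutions $m_\pm$ on $S$,
holomorphic in the interior, whose difference $d=m_+-m_-$ satisfies
\begin{equation}\label{dich}
\re\int_{x_1}^{x_2}d(x)\,dx\geqslant\eta\,(x_2-x_1)-C
\qquad(x_1<x_2)
\end{equation}
for some $\eta>0$ and $C$. We then write $\psi_\pm=\exp\int m_\pm\,dz$
and $\xi=\psi_+/\psi_-$.
\end{dfn}

By Cauchy's theorem, moving the segment in \eqref{dich} to another
horizontal line changes only $C$.

\begin{lem}\label{reg}
\textup{(1)} For regular $\lambda$ the solutions $\psi_\pm$ decay
exponentially as $x\to\mp\infty$, and $H_j(\psi_\pm,\psi_\pm)=0$. On a
side which is not clamped,
\begin{equation}\label{circle}
|m_\pm+\ii w_j|=R_j>0 .
\end{equation}
On a clamped side $m_\pm$ are real and $d>0$. The norms
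$\sup_S|m_\pm|$ are bounded when $\lambda$ ranges over a bounded set of
regular values.

\textup{(2)} The regular values form an open set, on which $m_\pm$
depend continuously on $\lambda$ in the uniform norm. All large
$\lambda=s^2$ are regular, and $m_\pm=\pm s+O(1/s)$ as $s\to+\infty$.
\end{lem}

\begin{proof}
(1) We have $d'=-(m_++m_-)d$. Hence $d$ has no zeros and $d'/d$ is
bounded. By \eqref{dich}, each real interval of length $l=(C+1)/\eta$
contains a point where $|d|\geqslant1/l$. Therefore $\inf_S|d|>0$, and
$\re\int(m_++m_-)\,dz$ is bounded. It follows that $m_+$ and $-m_-$
satisfy inequalities of the form \eqref{dich}. This gives the decay,
and shows that $m_\pm$ are unique.

The constants $H_j(\psi_\pm,\psi_\pm)$ vanish because of the decay.
This is \eqref{circle}, where $R_j\ne0$ since $m_+\ne m_-$. On a
clamped side it says that $m_\pm$ are real, and then $d>0$ by
\eqref{dich}. On that side $m_\pm^2\leqslant\sup|q+\lambda|$, because
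otherwise the real Riccati solution would blow up in one of the two
directions. The bound in $S$ follows from the maximum principle for
bounded holomorphic functions.

(2) The function $m_++n$ solves the Riccati equation with parameter
$\lambda+\varepsilon$ if
\[
n(z)=\int_{-\infty}^0\frac{\psi_+^2(z+t)}{\psi_+^2(z)}
\bigl(\varepsilon-n^2(z+t)\bigr)\,dt .
\]
The kernel decays exponentially, uniformly in $z$. For small
$\varepsilon$ the contraction principle gives a holomorphic solution
$n=O(\varepsilon)$. The same works for $m_-$ with the integral taken
from $+\infty$, and \eqref{dich} persists. For large $s$ put
$m=\pm s+n$. Then $n'\pm2sn=q-n^2$, and the same argument with the
kernel $e^{-2s|t|}$ gives $n=O(1/s)$.
\end{proof}

Let $(\lambda_*,\infty)$ be the maximal half-line of regular values.
By \eqref{circle}, $\lambda_*\geqslant-\kappa_j^2/4$ for each side
which is not clamped. By openness, $\lambda_*$ is not regular.

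For regular $\lambda$ let $\delta_j(x)\in(0,2\pi)$ be the argument of
$(m_++\ii w_j)/(m_-+\ii w_j)$ on $L_j$. On a clamped side put
$\delta_0=0$. The constant $h_j=H_j(\psi_+,\psi_-)$ equals
\[
2\ii R_j^2\,|\psi_-|^2\,\xi\,e^{\ii\delta_j/2}\sin(\delta_j/2),
\]
or $\ii|\psi_-|^2\xi\,d$ on a clamped side. Fix a branch of $\log\xi$
on $S$. We see that
\begin{equation}\label{Thj}
\Theta_j=2\im\log\xi+\delta_j\ \text{ is constant on }L_j,\qquad
h_j=\ii|h_j|e^{\ii\Theta_j/2}\ne0 .
\end{equation}

\begin{dfn}
The \emph{phase} is the function
\begin{equation}\label{Th}
\Theta(\lambda)=\Theta_1-\Theta_0
=2\re\int_0^hd(x+\ii y)\,dy+\delta_1(x)-\delta_0(x).
\end{equation}
\end{dfn}

It does not depend on $x$. By Lemma~\ref{reg} it is continuous on
$(\lambda_*,\infty)$ and bounded on bounded subsets. As $s\to+\infty$,
\begin{equation}\label{asym}
\Theta(s^2)=
\begin{cases}
4hs+O(1/s)&\text{for \eqref{PN}},\\
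4hs+\pi+O(1/s)&\text{for \eqref{PD}}.
\end{cases}
\end{equation}
The next lemma is the source of the bound on the genus.

\begin{lem}\label{phase}
\textup{(1)} $\limsup_{\lambda\downarrow\lambda_*}\Theta(\lambda)
\leqslant2\pi$.

\textup{(2)} For the problem \eqref{PN}, if $\lambda_*>0$ or
$\kappa_0=0$, then $\Theta(\lambda)<2\pi$ for some positive
$\lambda>\lambda_*$.
\end{lem}

\begin{proof}
Note first that \eqref{dich} cannot hold with fixed $\eta$ and $C$
along a sequence $\lambda\downarrow\lambda_*$. Indeed, $m_\pm$ and
$m_\pm'$ are uniformly bounded. A subsequence would converge locally
uniformly on $S$, and $\lambda_*$ would be regular.

(1) Suppose that $\Theta\geqslant2\pi+\varepsilon$ along such a
sequence. Since $\delta_1-\delta_0<2\pi$, formula \eqref{Th} gives
$2\re\int_0^hd\,dy\geqslant\varepsilon$ for all $x$. Integrating in $x$
we obtain \eqref{dich} with fixed constants, a contradiction.

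(2) In both cases $\lambda_*\geqslant0$. For $\lambda>\lambda_*$ put
$p_\pm=m_\pm-m_0$. On $L_j$ we have $p_\pm=(m_\pm+\ii w_j)-b_j$, where
$|b_j|=\kappa_j/2<R_j$. If $\inf_S|p_\pm|>0$, the maximum principle for
$1/p_\pm$ gives
\begin{equation}\label{plow}
|p_\pm|\geqslant\min_j\,(R_j-\kappa_j/2)>0\qquad\text{on }S.
\end{equation}
So the set of $\lambda$ with $\inf_S|p_\pm|>0$ is open and closed in
$(\lambda_*,\infty)$. It contains all large $\lambda$, and hence it is
the whole half-line.

Let $\ell=\log(-p_+/p_-)$ be the holomorphic branch which is continuous
in $\lambda$ and tends to $0$ as $\lambda\to\infty$. On $L_j$ the
principal arguments of $(m_\pm+\ii w_j)/p_\pm$ are at most
$\rho_j=\arcsin\bigl(\kappa_j/(2R_j)\bigr)<\pi/2$ in absolute value. By
continuity from large $\lambda$,
\[
|\delta_j-\pi-\im\ell|\leqslant2\rho_j\qquad\text{on }L_j .
\]
Suppose that $\Theta\geqslant2\pi$ on the whole half-line. Then
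\eqref{Th} gives
\[
\re\int_0^h(2d+\ell')\,dy\geqslant2(\pi-\rho_0-\rho_1)
\]
for all $x$. Integration in $x$ yields
\begin{equation}\label{mean}
h\re\int_{x_1}^{x_2}d(x)\,dx\geqslant
(\pi-\rho_0-\rho_1)(x_2-x_1)-C(\lambda),
\end{equation}
where $C(\lambda)$ depends only on $h$, $\sup|d|$ and $\sup|\re\ell|$.

If $\lambda_*>0$, then by \eqref{plow} the constants in \eqref{mean}
are uniform as $\lambda\downarrow\lambda_*$, which is impossible. If
$\lambda_*=0$ and $\kappa_0=0$, then $\rho_0=0$ and
$|d|\leqslant2\sqrt\lambda$ on $L_0$. Letting $x_2\to\infty$ in
\eqref{mean} gives $2h\sqrt\lambda\geqslant\pi/2$ for all $\lambda>0$,
which is also impossible.
\end{proof}

\section{The genus of a solution}

\begin{thm}\label{main}
Let $u$ be a solution of \eqref{PN} or \eqref{PD}, and let $q$ be the
potential \eqref{q}. Then \eqref{sym} has a solution $\Psi(z,\lambda)$
which is a monic polynomial in $\lambda$ of degree $g\leqslant2$, with
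the following properties.
\begin{enumerate}
\item The polynomial $Q$ has real coefficients.
\item $\Psi(z,0)=\psi_0\psi_1$, where $\psi_1$ is a solution, possibly
zero, of $\psi''=q\psi$. For \eqref{PN} with $\kappa_0=0$ it is a
multiple of $\psi_0$.
\item For \eqref{PD} one has $g\leqslant1$. For \eqref{PN} one has
$g\leqslant1$ if $\Theta(\lambda)<2\pi$ at some positive
$\lambda>\lambda_*$, and in particular if $\kappa_0=0$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{An entire product.} Let $\varphi_1,\varphi_2$ be solutions of
\eqref{schr} with parameter $\bar\lambda$ and Wronskian $1$. The
expression
\[
B_\lambda(\psi)=H_1(\psi,\varphi_1)H_0(\psi,\varphi_2)
-H_1(\psi,\varphi_2)H_0(\psi,\varphi_1)
\]
is a quadratic form on the solutions with parameter $\lambda$. It does
not depend on the choice of $\varphi_1,\varphi_2$. Let $\vartheta_z$ be
the solution with value $0$ and derivative $1$ at $z$, and put
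\[
\Phi(z,\lambda)=B_\lambda(\vartheta_z).
\]
This function is entire in $\lambda$. For any basis $f_1,f_2$ of
solutions with Wronskian $1$ we have $\vartheta_z=f_1(z)f_2-f_2(z)f_1$.
So $\Phi$ is a quadratic form in $f_1(z),f_2(z)$ and solves \eqref{sym}.

For regular $\lambda$ normalize the Wronskian of $\psi_+,\psi_-$ to be
$1$, and use this pair as both bases. Lemma~\ref{reg} and \eqref{Thj}
give
\begin{equation}\label{Phi}
\Phi=2\ii\,|h_0h_1|\,\sin(\Theta/2)\,\psi_+\psi_- .
\end{equation}
In particular, $\Phi$ is not identically zero.

\emph{Growth.} Let $\lambda=s^2$ with $s\in\C$, $|s|\geqslant1$. Fix
$z=x+\ii y$ and put
$N(\psi;t)=|\psi(x+\ii t)|+|\psi'(x+\ii t)|/|s|$. Variation of
constants and Gronwall's inequality on the vertical segment give
\[
N(\psi;t)\leqslant Ce^{|\im s|\,|t-t'|}N(\psi;t').
\]
Therefore
$N(\vartheta_z;0)N(\vartheta_z;h)\leqslant C|s|^{-2}e^{h|\im s|}$.
Give $\varphi_1,\varphi_2$ the Cauchy data $(1,0)$, $(0,1)$ at the
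point $x$. Then $N(\varphi_1;h)N(\varphi_2;0)$ and
$N(\varphi_2;h)N(\varphi_1;0)$ are at most $C|s|^{-1}e^{h|\im s|}$.
Finally, $|H_j(\psi,\varphi)|\leqslant C|s|^2N(\psi)N(\varphi)$ on
$L_j$, with $|s|$ in place of $|s|^2$ on a clamped side. Thus
\begin{equation}\label{up}
|\Phi|\leqslant C|s|\,e^{2h|\im s|}\ \text{ for \eqref{PN}},\qquad
|\Phi|\leqslant Ce^{2h|\im s|}\ \text{ for \eqref{PD}}.
\end{equation}

\emph{Division by the zeros.} Put $n_0=1$ if the problem is \eqref{PN}
and $\Theta<2\pi$ at some positive $\lambda>\lambda_*$. Put $n_0=2$
otherwise. By Lemma~\ref{phase} and \eqref{asym}, for each integer
$n\geqslant n_0$ the equation $\Theta=2\pi n$ has a largest root
$\lambda_n>\lambda_*$. These roots increase strictly to infinity. They
are all positive if $n_0=1$. By \eqref{asym},
$\lambda_n=\lambda_n^0+O(1)$, where
\[
\lambda_n^0=\Bigl(\frac{\pi n}{2h}\Bigr)^2\ \text{ for \eqref{PN}},
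\qquad
\lambda_n^0=\Bigl(\frac{\pi(n-\frac12)}{2h}\Bigr)^2\
\text{ for \eqref{PD}}.
\]
Set
\[
\Pi(\lambda)=\prod_{n\geqslant n_0}\frac{\lambda_n-\lambda}{\lambda_n^0}.
\]
By \eqref{Phi}, $\Phi(\cdot,\lambda_n)\equiv0$, so $\Phi/\Pi$ is entire
in $\lambda$.

Consider the circles on which $|s|$ is midway between
$\sqrt{\smash[b]{\lambda_k^0}}$ and $\sqrt{\smash[b]{\lambda_{k+1}^0}}$.
On them $\sum_n|\lambda_n^0-\lambda|^{-1}=O(k^{-1}\log k)$. Hence the
ratio of $\Pi$ to $\prod_{n\geqslant n_0}(1-\lambda/\lambda_n^0)$ tends
to $1$ as $k\to\infty$. The latter product, taken over all
$n\geqslant1$, is $\sin(2hs)/(2hs)$ or $\cos2hs$, respectively. So on
large circles
\[
|\Pi|\geqslant c\,|s|^{1-2n_0}e^{2h|\im s|}\ \text{ for \eqref{PN}},
\qquad
|\Pi|\geqslant c\,|s|^{-2}e^{2h|\im s|}\ \text{ for \eqref{PD}}.
\]
By \eqref{up} and Cauchy's estimates, $\Phi/\Pi$ is a polynomial in
$\lambda$. Its degree is at most $n_0$ for \eqref{PN} and at most $1$
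for \eqref{PD}. It solves \eqref{sym}, so its leading coefficient is a
non-zero constant. Dividing by this constant we obtain $\Psi$. Together
with Lemma~\ref{phase}(2) this proves (3).

For large real $\lambda$, formula \eqref{Phi} and
Proposition~\ref{prod} show that $Q$ is a fixed constant times a real
function. Since $Q$ is monic, (1) follows.

\emph{The value $\lambda=0$.} Here $H_j(\psi_0,\psi_0)=0$ for $j=0,1$,
because $|m_0+\ii w_j|=\kappa_j/2$, while $m_0$ is real on a clamped
side. Taking $\varphi_1=\psi_0$ we get $B_0(\psi_0)=0$. In a basis with
$f_1=\psi_0$ the form $\Phi(z,0)$ therefore has no term $f_2^2$. This
proves the first assertion of (2) if $\Pi(0)\ne0$.

If $\kappa_0=0$, then $\Pi(0)\ne0$ and $\psi_0$ lies in the kernel of
$H_0$. So $B_0(\psi)=H_1(\psi,\psi_0)H_0(\psi,\varphi_2)$, and both
factors vanish at $\psi=\psi_0$. Hence $\Phi(z,0)$ is a multiple of
$\psi_0^2$.

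It remains to treat the case $\lambda_n=0$, in which $n\geqslant2$.
By \eqref{Phi}, $\Psi\cdot(m_+-m_-)$ is independent of $z$ for small
$\lambda\ne0$, and by continuity for $\lambda=0$. So $\Psi(z,0)$ is a
multiple of $\psi_+\psi_-$. We must show that $\psi_0$ is proportional
to $\psi_+$ or $\psi_-$.

Suppose instead that it is proportional to $\psi_+-t\psi_-$ with
$t\ne0$. The equality $H_0(\psi_0,\psi_0)=0$ gives
$\re(\bar th_0)=0$. By \eqref{Thj} there is a value $\tau$ of $\log t$
with $\im\tau\in\{\Theta_0/2,\ \Theta_0/2+\pi\}$. Again by \eqref{Thj},
\begin{align*}
\im\log\xi&\leqslant\Theta_0/2\leqslant\im\tau&&\text{on }L_0,\\
\im\log\xi&>\Theta_0/2+(n-1)\pi\geqslant\im\tau&&\text{on }L_1.
\end{align*}
Moreover, $\re\log\xi\to\pm\infty$ as $x\to\pm\infty$, uniformly in
$y$. If $L_0$ is clamped and $\im\tau=\Theta_0/2$, then $\log\xi$
takes the value $\tau$ on $L_0$. In all other cases
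$\im\log\xi<\im\tau$ on $L_0$, so the image of the boundary of a long
rectangle winds once around $\tau$. Thus $\xi=t$ at some point of $S$.
But then $\psi_0$ vanishes at that point, which is impossible.
\end{proof}

\begin{cor}\label{codes}
The function $r=F'=u_x-\ii u_y$ satisfies \eqref{ode}. If
$g\leqslant1$, then $r''+\frac12r^3+4c_1r$ is constant for some real
$c_1$.
\end{cor}

\begin{proof}
Let $2\nu_0$ be the Wronskian of $\psi_0$ and $\psi_1$. Since
$\gamma_g=\psi_0\psi_1$,
\begin{equation}\label{lin}
\gamma_g'-2m_0\gamma_g=2\nu_0,\qquad \nu_0^2=Q(0).
\end{equation}
This remains true when $\Psi$ is multiplied by $\lambda$, so we may
take $g=2$ or $g=1$, respectively. The constants $c_1,c_2$ are real
because $Q$ is real. Now substitute \eqref{gam} in \eqref{lin}, and use
$-2m_0=\ii r$ together with
\begin{align*}
(\partial+\ii r)\,q&=-\tfrac{\ii}2\left(r''+\tfrac12r^3\right),\\
(\partial+\ii r)(q''-3q^2)&=-\tfrac{\ii}2
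\left(r''''+\tfrac52(r^2r''+rr'^2)+\tfrac38r^5\right).\qedhere
\end{align*}
\end{proof}

\begin{cor}
If the polynomial $Q$ of Theorem~\ref{main} has simple roots, then
$\nabla u$ is quasi-periodic in $x$ with at most $g$ frequencies.
\end{cor}

\begin{proof}
By Proposition~\ref{mum} the triple $(U,V,W)$ moves on the Jacobian as
$D+zv$. Let $T$ be the real subtorus which is the closure of $\R v$.
The coefficients of $U,V,W$ are bounded on $S$. So for each
$y\in[0,h]$ the set $D+\ii yv+T$ is a compact subset of the affine
variety. By Liouville's theorem the tangent space of $T$ contains no
complex line. Hence $\dim T\leqslant g$.

Equation \eqref{lin} and its derivative say that the vector $(1,m_0)$
lies in the kernel of
\[
\begin{pmatrix}V(0)-\nu_0&-U(0)\\ W(0)&V(0)+\nu_0\end{pmatrix}.
\]
This matrix has zero determinant on the whole variety. It never
vanishes, since $0$ is not a multiple root of $Q$. Thus $m_0$ is the
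restriction of a continuous function with values in
$\C\cup\{\infty\}$. Being bounded, it is finite on $D+\ii yv+T$.
\end{proof}

\begin{thm}\label{sharp}
There are periodic solutions of \eqref{PN} for which $q$ has genus
exactly two. They exist with the same condition
$\partial u/\partial n=\kappa\sin u$ on both sides, $n$ being the outer
normal.
\end{thm}

\begin{proof}
We use the standard bifurcation argument for a two-dimensional kernel.
Take the strip $|y|\leqslant l$ and boundary values $v$ which are even
and $2\pi$-periodic in $x$. The problem is
$\mathcal D_lv-\kappa\sin v=0$, where $\mathcal D_l$ is the
Dirichlet-to-Neumann operator. The left-hand side is a smooth map from
$H^2$ to $H^1$, and it is smooth in $(\kappa,l)$.

The eigenvalues of $\mathcal D_l$ are $k\tanh kl$ and $k\coth kl$,
$k=0,1,\dots$, the latter being $1/l$ for $k=0$. Both sequences
increase strictly. Choose $\kappa_*$, $l_*$ with
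\[
\kappa_*=3\tanh3l_*=2\coth2l_* .
\]
The linearization at $v=0$ is then Fredholm of index zero. Its kernel
is spanned by the traces of $\cos3x\cosh3y$ and $\cos2x\sinh2y$. Let
$A_3$, $A_2$ be the corresponding amplitudes. The Lyapunov--Schmidt
reduction gives two smooth equations $E_3=E_2=0$ in
$(A_3,A_2,\kappa,l)$.

The subspaces of $\pi$-periodic and of $2\pi/3$-periodic functions are
invariant. So $E_k$ vanishes when $A_k=0$, that is, $E_k=A_kG_k$ with
smooth $G_k$. At zero amplitude
\[
G_3=3\tanh3l-\kappa,\qquad G_2=2\coth2l-\kappa .
\]
Their $l$-derivatives have opposite signs, so the Jacobian with respect
to $(\kappa,l)$ is non-zero. The implicit function theorem gives a
solution with $A_2=A_3=\varepsilon$ for every small $\varepsilon\ne0$.

On the line $y=0$ we have $q=-\frac{\ii}2F''+O(\varepsilon^2)$ and
$qq'=O(\varepsilon^2)$. The Fourier coefficients of $q$ at $e^{2\ii x}$
and $e^{3\ii x}$ have exact order $\varepsilon$. If \eqref{kdv} held,
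these two coefficients would give $4c_1=4+O(\varepsilon)$ and
$4c_1=9+O(\varepsilon)$. This is impossible for small $\varepsilon$.
\end{proof}

\section{Elliptic and elementary solutions}

We begin with a free side. Below $k'=\sqrt{1-k^2}$ and $K'=K(k')$.

\begin{thm}\label{free}
Let $\kappa>0$. Consider the problem
\[
\Delta u=0,\qquad u_y=0\ \text{ on }L_0,\qquad
u_y=\kappa\sin u\ \text{ on }L_1 .
\]
Up to a translation in $x$, a change of sign and the addition of a
multiple of $2\pi$, its solutions are exactly the constants $0$, $\pi$
and the following two families:
\begin{enumerate}
\item for $0<k<1$,
\[
u=2\arctan\frac{k\sn(\mu x,k)}{\dn(\mu x,k)\cn(\mu y,k')},\qquad
\kappa=\mu\,\frac{\sn\dn}{\cn}(\mu h,k');
\]
\item for $0<k\leqslant1$,
\begin{gather*}
u=2\arg\bigl(\cn(\mu x,k)\cn(\mu y,k')
+\ii\sn(\mu x,k)\dn(\mu y,k')\bigr),\\
\kappa=\mu k^2\frac{\sn}{\cn\dn}(\mu h,k').
\end{gather*}
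\end{enumerate}
The argument is taken continuously. In both cases $0<\mu h<K'$, and for
each $k$ there is exactly one such $\mu$.
\end{thm}

The first family is periodic. The second consists of arrays of equal
dislocations for $k<1$, and of a single layer for $k=1$.

\begin{proof}
Choose $F$ real on $L_0$. By Theorem~\ref{main} we may take $g=1$, and
then $\gamma_1=ae^{-\ii F}$ with a constant $a$. By \eqref{gam} and
\eqref{q},
\[
\tfrac18F'^2+\tfrac{\ii}4F''+c_1=ae^{-\ii F},\qquad c_1\in\R .
\]
The imaginary part on $L_0$ is the pendulum equation
\[
F''=-4|a|\sin(F-\theta),\qquad \theta=\arg a .
\]
If $F$ is affine, then $u_y=0$, and $u$ is a constant in $\pi\Z$.
Otherwise, up to the stated symmetries, $F-\theta$ is either
$2\arcsin(k\sn(\mu z,k))$ with $0<k<1$, or $2\am(\mu z,k)$ with
$0<k\leqslant1$. Here $\mu>0$. In both cases $F'$ is holomorphic for
$|y|<K'/\mu$ and has poles on the line $y=K'/\mu$. Hence $\mu h<K'$.

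Write $\mathsf s,\mathsf c,\mathsf d$ for the Jacobi functions at
$(\mu x,k)$ and $\mathsf s_1,\mathsf c_1,\mathsf d_1$ for those at
$(\mu y,k')$. By the addition theorem, $e^{\ii(F-\theta)/2}$ equals,
respectively,
\[
\frac{(\mathsf d\mathsf c_1+\ii k\mathsf s)
(\mathsf d_1-k\mathsf c\mathsf s_1)}
{\mathsf c_1^2+k^2\mathsf s^2\mathsf s_1^2},\qquad
\frac{(\mathsf c\mathsf c_1+\ii\mathsf s\mathsf d_1)
(1-\mathsf d\mathsf s_1)}
{\mathsf c_1^2+k^2\mathsf s^2\mathsf s_1^2}.
\]
The second factors are positive, so $u-\theta$ is given by the stated
formulas. Thus $\tan\frac12(u-\theta)=X(x)Y(y)$, where
$Y=1/\mathsf c_1$ or $Y=\mathsf d_1/\mathsf c_1$. It follows that
\[
u_y=(Y'/Y)\sin(u-\theta).
\]
Here $Y'/Y>0$ at $y=h$, and $u$ is not constant on $L_1$. So the
condition on $L_1$ holds if and only if $\theta\in2\pi\Z$ and
$\kappa=Y'(h)/Y(h)$. This is the stated relation, and it proves the
converse as well. Finally, both expressions for $\kappa$ increase from
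$0$ to $\infty$ as $\mu h$ runs over $(0,K')$.
\end{proof}

\begin{thm}\label{clamped}
Up to a translation in $x$, the solutions of \eqref{PD} are exactly the
following:
\begin{enumerate}
\item $u=u_0+by$, where $b=\kappa\sin(u_0+bh)$;
\item for $u_0\in2\pi\Z$, the layers
\[
u=u_0\pm2\arctan(\tanh\mu x\,\tan\mu y),\qquad
\kappa=\frac{2\mu}{\sin2\mu h},\quad 0<\mu h<\frac\pi2;
\]
\item the solitary solutions
\[
u=u_0-2py-2\arg\Bigl(1-\frac\mu p\tanh\mu z\Bigr),
\]
where $p\in\R$, $0<\mu<|p|$, $\mu h<\pi/2$ and
$\kappa e^{\ii u_0}=2(\mu\cot2\mu h-\ii p)\,e^{2\ii ph}$;
\item the periodic solutions
\[
u=u_0-2\arg\frac{\Lambda(z+\omega')}{\Lambda(\omega')},
\]
where $\Lambda$ is as in Proposition~\ref{lame}, $0<a<2\omega$,
$h<|\omega'|$ and $\kappa e^{\ii u_0}=2\ii\Lambda(2\ii h)$.
\end{enumerate}
The arguments are continuous and vanish on $L_0$.
\end{thm}

\begin{proof}
The function $\psi=e^{\ii u_0/2}\psi_0$ is positive on $L_0$, and
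$u=u_0-2\arg\psi$. By Theorem~\ref{main}, $q$ satisfies \eqref{kdv}.
It is real and bounded on $L_0$.

If $q$ is constant, then up to a translation $\psi$ is a multiple of
$e^{pz}$ with real $p$, or of $\cosh\mu z$. If $q$ is not constant,
then $g=1$ and $\psi$ is a factor of $\gamma_1$. By
Propositions~\ref{prod} and~\ref{lame} and positivity, $\psi$ is then a
multiple of one of the functions
\[
e^{pz}(p-\mu\tanh\mu z),\quad p\in\R,\ |p|\geqslant\mu;\qquad
\Lambda(z+\omega'),\quad 0<a<2\omega .
\]
For $|p|=\mu$ the first of them is a multiple of $\sech\mu z$. This
gives the four formulas. In cases (2)--(4), $\psi$ has no zeros or
poles in $S$ exactly when $\mu h<\pi/2$ or $h<|\omega'|$, respectively.

It remains to decide when the condition on $L_1$ holds. Case (1) is
immediate. In case (2) one has $u_y=2\mu\sin(u-u_0)/\sin2\mu y$, which
gives the stated conditions.

In the other two cases put $G(x)=\psi(x+\ii h)/\psi(x-\ii h)$. On $L_1$
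we have $G=e^{-\ii(u-u_0)}$ and $u_y=-m_0(x+\ii h)-m_0(x-\ii h)$. We
claim that
\begin{equation}\label{AG}
m_0(x+\ii h)+m_0(x-\ii h)+AG+\bar A/G=0,
\end{equation}
where $A=(\ii\mu\cot2\mu h-p)e^{-2\ii ph}$ in case (3) and
$A=\Lambda(-2\ii h)$ in case (4). Since $G$ is not constant,
\eqref{AG} shows that the boundary condition is equivalent to
$Ae^{\ii u_0}=\ii\kappa/2$. This is the stated relation.

In case (3) put $P=p-\mu\tanh\mu z$, $P_\pm=P(x\pm\ii h)$ and
$c=\mu\cot2\mu h$. Then $m_0=-p+P+(p^2-\mu^2)/P$. The addition formula
for $\tanh$ reads
\[
p^2-\mu^2+P_+P_-=p(P_++P_-)-\ii c(P_+-P_-).
\]
Hence
\[
m_0(x+\ii h)+m_0(x-\ii h)
=(p-\ii c)\frac{P_+}{P_-}+(p+\ii c)\frac{P_-}{P_+},
\]
and \eqref{AG} follows from $G=e^{2\ii ph}P_+/P_-$.

In case (4) the left-hand side of \eqref{AG} is an elliptic function of
$x$. Its only possible poles are the two poles and the two zeros of
$G$. These four points are distinct, and the poles are at most simple.
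As $t=x+\omega'+\ii h\to0$,
\[
m_0(x+\ii h)=-\frac1t+O(t),\qquad
AG=\frac1t-m_0(x-\ii h)+O(t),\qquad \frac1G=O(t).
\]
So the function vanishes at $t=0$. At the second pole of $G$ the term
$AG$ has residue $-1$, since its residues sum to zero, and
$m_0(x-\ii h)$ has residue $1$. By complex conjugation the function is
also regular at the zeros of $G$. It is therefore identically zero.
\end{proof}

Finally we return to two nonlinear sides. Consider the critical points
of the energy
\[
\frac12\int_S|\nabla u|^2+\sum_{j=0}^1\kappa_j\int_{L_j}(1+\cos u),
\qquad \kappa_0+\kappa_1>0 .
\]
They solve \eqref{PN} with $\alpha_0=\pi$ and $\alpha_1=0$.

\begin{thm}\label{wall}
Let $u$ be a non-constant solution of this problem which tends to an
odd multiple of $\pi$ as $x\to-\infty$, uniformly in $y$. Then
\begin{equation}\label{TC}
u=2\pi n\pm2\arctan\frac{\sinh\mu(x-x_0)}{\cos\mu(y-y_0)},
\end{equation}
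where $n\in\Z$, $x_0\in\R$, and the numbers $\mu>0$, $y_0$ are
determined by
\[
\mu y_0=\arctan(\kappa_0/\mu),\qquad
\mu(h-y_0)=\arctan(\kappa_1/\mu).
\]
In particular, these are the only non-constant solutions of finite
energy.
\end{thm}

\begin{proof}
By Lemma~\ref{bounded} the integrands of the energy are uniformly
continuous. If the energy is finite they tend to zero, so the
hypothesis holds. By the same lemma, the hypothesis implies that all
derivatives of $u$ tend to zero as $x\to-\infty$.

We first show that $g\leqslant1$. Let $\lambda$ be regular. Any limit
of translates of $m_\pm$ to the far left satisfies \eqref{dich} and the
Riccati equation with $q=0$. As in Lemma~\ref{reg}, the corresponding
solutions of $\psi''=\lambda\psi$ decay as $x\to\mp\infty$. Hence
$\lambda=s^2>0$ and $m_\pm\to\pm s$. Also $w_0\to\kappa_0/2$ and
$w_1\to-\kappa_1/2$. So $\lambda_*\geqslant0$, and \eqref{Th} gives
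\[
\Theta(s^2)=4hs-2\arctan\frac{\kappa_0}{2s}-2\arctan\frac{\kappa_1}{2s}.
\]
If $\lambda_*=0$, this is less than $2\pi$ for small $s$. If
$\lambda_*>0$, Lemma~\ref{phase}(2) applies. In both cases
$g\leqslant1$ by Theorem~\ref{main}.

Corollary~\ref{codes} and the decay give $r''+\frac12r^3+4c_1r=0$, and
then $r'^2=-4c_1r^2-\frac14r^4$, with real $c_1$. The non-zero solutions
which decay as $x\to-\infty$ are
\[
r=\pm2\mu\sech\mu(z-z_0),\quad \mu>0,\qquad\text{and}\qquad
r=\pm\frac{2\ii}{z-z_0},
\]
where $z_0=x_0+\ii y_0$.

In the second case $y_0\notin[0,h]$, and
$u=2\pi n\pm2\arctan\frac{x-x_0}{y-y_0}$. So $u_y=\sin u/(y_0-y)$. The
condition on $L_1$ requires $y_0>h$, while that on $L_0$ requires
$y_0<0$. Hence this case does not occur.

In the first case $r$ has no poles in $S$. Shifting $y_0$ by a multiple
of $\pi/\mu$, we may therefore assume that $\mu|y-y_0|<\pi/2$ on
$[0,h]$. Integration gives \eqref{TC}, and then
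$u_y=\mu\tan\mu(y-y_0)\,\sin u$. The boundary conditions become the two
stated equations. Their sum has exactly one positive root $\mu$.
\end{proof}

\section*{Concluding remarks}

The form $B_\lambda$ is a version of Sklyanin's double-row monodromy
for integrable boundary conditions \cite{Skl}. Dividing an entire
function by its zeros that do not move with $z$ is familiar from
Hochstadt's work on Hill's equation \cite{Hoc}.

Finite-gap theorems in a strip are known for other elliptic problems,
whose boundary conditions contain real exponentials. Kilian and Smith
\cite{KiS} proved one for periodic solutions of the sinh-Gordon
equation. Cerezo, Fern\'andez and Mira \cite{CFM} obtained stationary
mKdV equations, of unspecified order, for Serrin ring domains and
periodic bands. Hauswirth and Mira \cite{HM} used this structure to
classify Serrin bands. The arguments of \cite{KiS,CFM} rely on a
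hierarchy of Jacobi fields. Here Lemma~\ref{phase} takes its place, and
it gives a bound on the genus which is independent of the solution and
of $h$, $\kappa_j$, $\alpha_j$.

The lists of Section~4 are complete. For general solutions with two
nonlinear sides our result is the sharp reduction to equation
\eqref{ode}. We have not determined which curves of genus two occur for
given boundary data.

\appendix
\section{The simplest spectral curves}

For the solutions of Section~4, formulas \eqref{Q} and \eqref{gam} give
the following polynomials $\Psi$ and curves $\nu^2=Q(\lambda)$.

\begin{description}
\item[Theorem~\ref{free}(1)]
\begin{align*}
&\Psi=\lambda+\tfrac14\mu^2(\dn\mu z+\ii k\sn\mu z)^2,\\
&\nu^2=\lambda\left(\lambda^2+\tfrac12(1-2k^2)\mu^2\lambda
+\tfrac1{16}\mu^4\right).
\end{align*}
\item[Theorem~\ref{free}(2)]
\begin{align*}
&\Psi=\lambda+\tfrac14k^2\mu^2(\cn\mu z+\ii\sn\mu z)^2,\\
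&\nu^2=\lambda\left(\lambda^2-\tfrac12(2-k^2)\mu^2\lambda
+\tfrac1{16}k^4\mu^4\right).
\end{align*}
\item[Theorem~\ref{clamped}(1)]
\[
\Psi=1,\qquad \nu^2=\lambda+\tfrac14b^2 .
\]
\item[Theorem~\ref{clamped}(3)]
\[
\Psi=\lambda+p^2-\mu^2\tanh^2\mu z,\qquad
\nu^2=(\lambda+p^2)(\lambda+p^2-\mu^2)^2 .
\]
\item[Theorem~\ref{clamped}(4)]
\[
\Psi=\lambda+\wp(a)-\wp(z+\omega'),\qquad
\nu^2=\prod_{i=1}^3\bigl(\lambda+\wp(a)-e_i\bigr),
\]
where $e_1,e_2,e_3$ are the values of $\wp$ at the half-periods.
\end{description}

\end{document}
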